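\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\newcommand{\np}{\mathrm{NP}}
\newcommand{\conp}{\mathrm{coNP}}
\newcommand{\dtwo}{\Delta_2^p}
\newcommand{\ttwo}{\Theta_2^p}
\newcommand{\cf}{\mathcal{C}_f}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\val}[1]{\langle #1\rangle}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\uc}{\textsc{Unique-Committee}}
\newcommand{\cw}{\textsc{Candidate-Winner}}
\newcommand{\wc}{\textsc{\#Winning-Committees}}

\title{The Exact Complexity of Ties under Thiele Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

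\begin{document}
\maketitle

\begin{abstract}
Janeczko and Faliszewski showed that it is $\conp$-hard to decide whether a concave Thiele rule other than approval voting selects a unique committee, and conjectured that this problem is not in $\conp$. We determine its complexity. For proportional approval voting, and for every rule with exponentially many possible scores, it is $\mathrm{P}^{\np}$-complete. For every other such rule it is complete, under randomized reductions, for polynomial time with as many $\np$ queries as the logarithm of the number of scores. The conjecture follows, unless the polynomial hierarchy collapses. We also show that counting the outcomes of the first phase of Method of Equal Shares is $\#\mathrm{W[1]}$-hard, which was left open in the same work.
\end{abstract}

\section{Introduction}

Thiele rules choose a committee by maximizing a score: each voter contributes an amount that depends on how many committee members he or she approves. The best-known examples are approval voting (AV), the approval-based Chamberlin--Courant rule (CCAV), and proportional approval voting (PAV). Several committees may share the highest score, and the organizer of an election should know this before announcing a result. Janeczko and Faliszewski~\cite{JF} found that such ties are common in elections with tens of voters. They proved that testing uniqueness is $\conp$-hard for every $1$-concave Thiele rule except AV, and conjectured that it does not belong to $\conp$.

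With an $\np$ oracle, one can find the highest score by binary search and then ask if two committees attain it. This places the problem in $\dtwo=\mathrm{P}^{\np}$. Under CCAV there are polynomially many scores, so logarithmically many queries suffice and the problem lies in $\ttwo=\mathrm{P}^{\np[O(\log n)]}$. One might expect the same of PAV, since an election contains no numbers written in binary. We show that this intuition fails, and we identify what governs the complexity:
\begin{enumerate}
\item For every $1$-concave Thiele rule with exponentially many possible scores, including PAV, testing uniqueness is $\dtwo$-complete under deterministic many-one reductions. We assume nothing about the arithmetic form of the weights.
\item For every $1$-concave Thiele rule except AV, the number of $\np$ queries that characterizes the problem is the logarithm of the number of possible scores. Here hardness holds under randomized reductions with one-sided error. For the problem of testing if a candidate belongs to a winning committee, we get the same classification with deterministic reductions.
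\item For the rules from the first item, counting winning committees is equivalent to counting the maximizers of an arbitrary circuit. We also prove the $\#\mathrm{W[1]}$-hardness of counting for Phase~1 of Method of Equal Shares (MEqS), which was left open in~\cite{JF}.
\end{enumerate}
Table~\ref{tab:results} lists the results for the decision problems. We do not remove the randomization from the second item. For CCAV, we show that doing so is equivalent to proving that the unique optimal clique problem is $\ttwo$-complete. That is an old open question, whose answer is negative relative to an oracle~\cite{BT}.

\begin{table}[t]
\centering
\begin{tabular}{l|cc}
\toprule
Rule & \uc & \cw\\
\midrule
PAV, and every rich rule & $\dtwo$-complete & $\dtwo$-complete\\
CCAV, and every poor rule & $\ttwo$-complete$^*$ & $\ttwo$-complete\\
every $1$-concave rule $f$ & $\cf$-complete$^*$ & $\cf$-complete\\
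\bottomrule
\end{tabular}
\caption{\label{tab:results}Our classification (AV is excluded; see Definition~\ref{def:class} for the terms). A star marks randomized reductions. The previous lower bound for the first column was $\conp$-hardness~\cite{JF}. The result on \cw{} for CCAV is due to Sonar et al.~\cite{SDM}.}
\end{table}

The study of unique optima goes back to Papadimitriou~\cite{Pap}, who proved $\dtwo$-completeness for the traveling salesperson problem with binary distances. Krentel~\cite{Kre} classified optimization problems by the number of $\np$ queries that they need, and we use his encoding of oracle computations. In multiwinner voting, the closest result besides~\cite{JF} is that of Sonar, Dey, and Misra~\cite{SDM}, who showed that \cw{} is $\ttwo$-complete for the Chamberlin--Courant and Monroe rules. Kraiczy and Elkind~\cite{KE} used differences of order $k^{-\log k}$ between PAV scores of size-$k$ committees to prove a lower bound for local search; our reductions need exponentially small differences. For general weights we find them with the tools behind Trevisan's extractor~\cite{NW,Tre}.

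\section{Preliminaries}

We write $[t]$ for $\{1,\ldots,t\}$, and all logarithms are binary. An election $E=(C,V)$ has a candidate set $C$ and a list of voters $V$, where voter $v$ approves a set $A(v)\subseteq C$. Voters are listed one by one, without multiplicities.

Let $w\colon\mathbb{N}\to\mathbb{Q}$ satisfy $w(0)=0$, and let $\delta_i=w(i)-w(i-1)$. Given $E$ and a committee size $k$, the $w$-Thiele rule outputs all size-$k$ sets $S\subseteq C$ that maximize the score $\sum_{v\in V}w(|A(v)\cap S|)$. As in~\cite{JF}, we assume that $w(i)$ is computable in time polynomial in $i$ and that the rule is \emph{$1$-concave}, i.e., $1=\delta_1\ge\delta_2\ge\cdots\ge0$. AV has $\delta_i=1$, CCAV has $\delta_i=0$ for $i\ge2$, and PAV has $\delta_i=1/i$. From now on, $f$ is a fixed $1$-concave Thiele rule other than AV.

\begin{definition}\label{def:class}
Let $\sigma(N)$ be the number of distinct values $w(t_1)+\cdots+w(t_N)$ with $t_1,\ldots,t_N\in\{0,\ldots,N\}$. We call $f$ \emph{poor} if $\sigma$ is polynomially bounded, and \emph{rich} if $\sigma(N)\ge2^{N^\varepsilon}$ for some $\varepsilon>0$ and all large $N$. The class $\cf$ consists of the languages decided by a polynomial-time machine with a SAT oracle that, for some constant $c$, makes at most $\log\sigma((n+2)^c)$ queries on each input of length $n$.
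\end{definition}

Thus $\sigma(N)$ counts the possible scores when the number of voters and the committee size are at most $N$. It is nondecreasing and exceeds $N$. So $\ttwo\subseteq\cf\subseteq\dtwo$, with $\cf=\ttwo$ for poor rules and $\cf=\dtwo$ for rich ones.

For $a\in\Z^N$ we let $\val{a}=\sum_ia_i\delta_i$, and we let $Z_N=\{\val{a}\mid a\in\{-N,\ldots,N\}^N\}$. Each value counted by $\sigma(N)$ equals $\val a$ for some $a\in\{0,\ldots,N\}^N$, so differences of such values lie in $Z_N$. Conversely, $\val a=\sum_i(a_i-a_{i+1})w(i)$, where $a_{N+1}=0$. Adding $2N\sum_{i\le N}w(i)$ turns each member of $Z_N$ into a sum of at most $4N^2$ values of $w$, and hence
\begin{equation}\label{eq:count}
|Z_N|\le\sigma(4N^2).
\end{equation}

The \emph{scale} of a number $x>0$ is $\lfloor\log x\rfloor$. We write $D_N$ for the set of scales of the positive members of $Z_N$. As $\delta_1,\ldots,\delta_N$ have a common denominator with polynomially many bits, $D_N$ lies in an efficiently computable interval of polynomial length. A sequence $e_1,\ldots,e_\ell$ of positive numbers is \emph{superincreasing} if each term exceeds the sum of all later ones. Then $\sum_j\beta_je_j$ is strictly increasing in $\beta\in\{0,1\}^\ell$, ordered lexicographically. A tuple $u\in\mathbb{Q}^t$ is \emph{$b$-independent} if $c\cdot u\ne0$ for all nonzero $c\in\{-b,\ldots,b\}^t$. In particular, $1$-independence means that all subset sums are distinct.

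CCAV is poor, as is every rule whose sequence $(\delta_i)$ is eventually constant. PAV is rich by~\eqref{eq:count}, because the reciprocals of the $\Omega(N/\log N)$ primes up to $N$ are $1$-independent. The same argument applies to $\delta_i=1/(2i-1)$ and to $\delta_i=1/i^2$. The geometric rules, with $\delta_i=q^{i-1}$ for a rational $q\in(0,1)$, are rich because every $j$-th weight forms a superincreasing sequence once $q^j\le1/2$. Intermediate cases exist too: for $\delta_i=2^{-\lfloor\log i\rfloor^2}$ we have $\log\sigma(N)=\Theta(\log^2N)$.

We use the following three published results.
\begin{itemize}
\item It is $\dtwo$-hard to decide if a Boolean circuit, whose output is read as a binary number, has a unique maximizer. This follows from~\cite{Pap}; see also~\cite{GGKN}.
\item The isolation lemma~\cite{MVV}: if the elements of $[m]$ get independent uniform weights from $[R]$, then a fixed nonempty family of subsets of $[m]$ has a unique heaviest member with probability at least $1-m/R$.
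\item For each $m$ there is an explicit $8$-regular multigraph on $m^2$ vertices whose normalized adjacency matrix has all nontrivial eigenvalues at most $5\sqrt2/8$ in absolute value~\cite[Section~8]{HLW}. Its even powers achieve any bound $\lambda\le1/2$, with a degree that is a power of $4$ and is polynomial in $1/\lambda$.
\end{itemize}

\section{Unique Winning Committee}

We study the following two problems.

\begin{definition}
In $f$-\uc{} we get an election and a committee size, and we ask if exactly one committee wins. In $f$-\cw{} we also get a candidate, and we ask if some winning committee includes this candidate.
\end{definition}

\begin{theorem}\label{thm:main}
Let $f$ be a $1$-concave Thiele rule other than AV.
\begin{enumerate}
\item[(a)] Both $f$-\uc{} and $f$-\cw{} belong to $\cf$.
\item[(b)] For each $L\in\cf$ and each positive polynomial $p$, there is a randomized polynomial-time reduction from $L$ to $f$-\uc{} that never errs on inputs $x\notin L$ and errs with probability at most $1/p(|x|)$ on inputs $x\in L$. Moreover, $f$-\cw{} is $\cf$-complete under deterministic many-one reductions.
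\item[(c)] If $f$ is rich, then $f$-\uc{} is $\dtwo$-complete under deterministic many-one reductions.
\end{enumerate}
\end{theorem}

The growth condition in part~(c) cannot be weakened much. By part~(a), $\dtwo$-hardness for a rule with $\sigma(N)=2^{N^{o(1)}}$ would let us decide every $\dtwo$ language with $n^{o(1)}$ queries. We first show how elections simulate circuits, which already settles the case of PAV. Then we prove parts (a) and~(b), and finally part~(c).

\subsection{From Circuits to Elections}

A \emph{program} consists of numbers $N$ and $B$, given in unary, and a Boolean circuit. The circuit declares each input $y$ valid or invalid, and outputs a vector $a(y)\in\{-B,\ldots,B\}^N$. The \emph{value} of $y$ is $\val{a(y)}$, and an input is \emph{optimal} if it is valid and has the highest value among the valid ones. We will describe valid inputs as tuples of objects, with each tuple encoded by exactly one string of a fixed polynomial length. Since $\delta_1=1$, values may include polynomially bounded integer summands.

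The next lemma combines the standard consistency graph of a circuit with the reduction from \textsc{Independent-Set} used in~\cite{AGG,JF}.

\begin{lemma}\label{lem:program}
Given a program with at least one valid input, we can compute in polynomial time an election and a committee size such that the winning committees correspond bijectively to the optimal inputs. For each input bit, there is a candidate who is in the committee exactly if this bit is~$1$.
\end{lemma}
\begin{proof}
We may assume that the circuit has fan-in at most two and has distinct output gates $o_{i,j}$, for $i\in[N]$ and $j\in[2B]$, such that exactly $a_i(y)+B$ of the gates $o_{i,1},\ldots,o_{i,2B}$ evaluate to $1$. Let $g$ be the number of gates, including the input ones.

We form a graph $G$. For each gate, it has a vertex for each assignment of bits to this gate and its direct predecessors that agrees with the gate's operation. So an input gate has two vertices. For the gate that reports validity, we keep only the assignments in which it is $1$. Two vertices are adjacent if they disagree on some gate. The vertices of a single gate form a clique, so independent sets have at most $g$ vertices. Those with exactly $g$ vertices correspond bijectively to the valid inputs. Let $\Delta$ be the highest degree in $G$.

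Let $\tau$ be the least index with $\delta_{\tau+1}<1$, and let $\gamma=1-\delta_{\tau+1}$. The candidates are the vertices of $G$ and dummies $p_1,\ldots,p_R$, where $R=\max(N,\tau)$. We write $P_i=\{p_1,\ldots,p_i\}$. The committee size is $k=R+g$, and we let $K=\lfloor2BNk/\gamma\rfloor+1$. There are three groups of voters:
\begin{enumerate}
\item For each gate $o_{i,j}$, one voter approves $P_{i-1}$ and those vertices of $o_{i,j}$ in which this gate is $1$.
\item For each edge $\{u,v\}$, there are $K$ voters who approve $P_{\tau-1}\cup\{u,v\}$. For each vertex $v$, there are $K(\Delta-\deg v)$ voters who approve only $v$.
\item For each dummy, there are $kn'+1$ voters who approve only this dummy, where $n'$ is the number of voters in the first two groups.
\end{enumerate}
Each voter contributes between $0$ and $k$ points. So, due to the third group, a winning committee consists of all the dummies and a set $S$ of $g$ vertices. If $S$ spans $m$ edges, then the second group contributes a constant plus $K\Delta g-K\gamma m$. The first group contributes at most $2BNk<K\gamma$, so $S$ must be independent. If $S$ corresponds to input $y$, then the first group contributes $\sum_i\bigl(2Bw(i-1)+(a_i(y)+B)\delta_i\bigr)$, which is a constant plus the value of $y$. The candidate for an input bit is the vertex that sets this bit to $1$.
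\end{proof}

Programs have small coefficients, whereas $\dtwo$-hardness calls for binary numbers. For PAV, the Chinese remainder theorem converts the latter into the former.

\begin{proposition}\label{pro:pav}
PAV-\uc{} is $\dtwo$-hard.
\end{proposition}
\begin{proof}
Let $F$ be a circuit with $s$ output bits. Let $p_1,\ldots,p_s$ be the first $s$ primes, and let $P\ge2^s$ be their product. For an input $y$, choose $r_j\in\{0,\ldots,p_j-1\}$ so that $r_jP/p_j\equiv F(y)\pmod{p_j}$. Then $\sum_jr_jP/p_j\equiv F(y)\pmod P$, and so
\[
\textstyle F(y)/P=\sum_{j=1}^sr_j\delta_{p_j}-r_0\delta_1
\]
for an integer $r_0\in\{0,\ldots,s-1\}$. All the indices and coefficients are at most $p_s=O(s\log s)$. Hence we can construct a program in which each $y$ is valid and has value $F(y)/P$. By Lemma~\ref{lem:program}, we get an election that has a unique winning committee exactly if $F$ has a unique maximizer.
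\end{proof}

\subsection{Arbitrary Rules}

The possible scores may form an irregular set, in which it is not clear how to run binary search. We work with scales instead. A \emph{run} of a set of integers is a maximal interval contained in it. The next lemma encodes scores with one bit per scale, and the one after it shows that each scale also supplies one usable bit.

\begin{lemma}\label{lem:code}
Let $X$ be a finite set of rationals, and let $D$ be the set of scales of its positive differences. Let $[a_1,b_1],\ldots,[a_m,b_m]$ be the runs of $D$, from the highest to the lowest. For $x\in X$, let
\[
\kappa_j(x)=\max\bigl\{\lfloor(x-y)/2^{a_j}\rfloor\bigm|y\in X,\ 0\le x-y<2^{b_j+1}\bigr\},
\]
written with $b_j-a_j+1$ bits. The concatenation $\kappa(x)=\kappa_1(x)\cdots\kappa_m(x)\in\{0,1\}^{|D|}$ is strictly increasing in $x$. In particular, $|X|\le2^{|D|}$.
\end{lemma}
\begin{proof}
Write $x\sim_jy$ if $|x-y|<2^{b_j+1}$. This is an equivalence relation on $X$: if $x\sim_jy\sim_jz$ then $|x-z|<2^{b_j+2}$, and $b_j+1\notin D$. The maximum defining $\kappa_j(x)$ is attained at the least $y$ in the class of $x$. Now take $x<x'$, and let the scale of $x'-x$ lie in the $j$-th run. For each $i\le j$ we have $x\sim_ix'$, so $\kappa_i(x)\le\kappa_i(x')$. For $i=j$ the inequality is strict, because $x'-x\ge2^{a_j}$.
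\end{proof}

\begin{lemma}\label{lem:super}
For each positive integer $c$ there is a polynomial $q$ with the following property. For all $N\ge2$ and $\ell=|D_N|+c\lceil\log N\rceil$, the set $Z_{q(N)}$ contains a superincreasing sequence of length $\ell$, and $\ell\le\log\sigma(q(N))$.
\end{lemma}
\begin{proof}
For each $d\in D_N$, fix $x_d\in Z_N$ of scale $d$. Consider $d$ in a run $[a,b]$ of $D_N$. Start with $2^{d+2}$ and subtract $x_d,x_{d-1},\ldots,x_a$ in this order, each as many times as possible without going below zero. Each is subtracted at most four times, and the final remainder is below $x_a<2^{a+1}$. So the total amount subtracted, $e_d$, satisfies
\[
2^{d+2}-2^{a+1}<e_d\le2^{d+2}.
\]
The numbers $e_{d'}$ with $a\le d'<d$ sum to at most $2^{d+2}-2^{a+2}$. Those from lower runs have $d'\le a-2$, so they sum to less than $2^{a+1}$. Hence the numbers $e_d$, ordered by decreasing $d$, are superincreasing. Their coefficients are at most $4N|D_N|$ in absolute value, and their sum is below $8N^2$. We prepend the integers $2^j\cdot8N^2$ for $j=c\lceil\log N\rceil-1,\ldots,0$. The resulting sequence and its $2^\ell$ distinct subset sums lie in $Z_{N'}$ for some polynomially bounded $N'\ge N$. By~\eqref{eq:count}, it suffices to take $q(N)\ge4N'^2$.
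\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $N=\max(2,|V|,k)$. We apply Lemma~\ref{lem:code} to the set $X$ of scores of all size-$k$ committees, and we note that $D\subseteq D_N$. Membership in $D$ is certified by a pair of committees, so we find $|D|$ by binary search with $O(\log N)$ queries. From then on, an $\np$ query can recover $D$ exactly, by guessing $|D|$ distinct scales with their certificates.

Given a committee with score $x$, a query can also guess, for each $j$, a committee whose score plays the role of $y$ in the definition of $\kappa_j(x)$. The resulting string is never larger than $\kappa(x)$, and equals $\kappa(x)$ for the right guesses. So $|D|$ further queries find $\kappa^*=\kappa(\max X)$, bit by bit. A committee wins exactly if some guess for it yields $\kappa^*$. One last query checks if there are two such committees, or if there is one that includes the given candidate. We used at most $|D_N|+O(\log N)$ queries, and Lemma~\ref{lem:super} completes the proof.
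\end{proof}

For hardness, the reduction does not know where the superincreasing sequence is, so we let the committee find it. The use of isolation for optimal solutions follows Chen and Toda~\cite{CT}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $M$ decide $L$ with at most $\log\sigma(N_0)$ queries, where $N_0=(n+2)^c$ and $n$ is the length of the input $x$. An \emph{$h$-transcript} is a pair $(\beta,\psi)$, with $\beta\in\{0,1\}^h$, that satisfies three conditions:
\begin{enumerate}
\item Given the successive bits of $\beta$ as oracle answers, $M$ halts on $x$ within its time bound, after at most $h$ queries.
\item The unused bits of $\beta$ are $0$.
\item The string $\psi$, of a fixed polynomial length $m$, lists a satisfying assignment for each query answered with $1$.
\end{enumerate}
If $h\ge\log\sigma(N_0)$, then the largest $\beta$ that occurs in an $h$-transcript is the padded string of true answers. Indeed, the first deviation from the true answers can only replace a $1$ by a $0$.

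We give the $m$ positions of $\psi$ random weights from $[R]$, where $R$ is the least power of two with $R\ge2mp(n)$. Let $\rho(\psi)$ be the total weight of the ones in $\psi$. This number fits in $\lambda=O(\log n)$ bits. By Lemma~\ref{lem:code} we have $\log\sigma(N_0)\le|D_{N_0}|$. So Lemma~\ref{lem:super} gives polynomially bounded, efficiently computable $N$ and $\ell_0$ such that $Z_N$ contains a superincreasing sequence of length between $\log\sigma(N_0)+\lambda$ and $\ell_0$. We form a program whose valid inputs consist of:
\begin{enumerate}
\item a fixed-length string $\eta$ that encodes vectors $a^1,\ldots,a^\ell\in\{-N,\ldots,N\}^N$, where $\lambda\le\ell\le\ell_0$, such that $\val{a^1},\ldots,\val{a^\ell}$ is superincreasing;
\item an $(\ell-\lambda)$-transcript $(\beta,\psi)$;
\item a bit $\varphi$, which must be $0$ if $M$ accepts in this transcript.
\end{enumerate}
We define $\rho'(\eta)$ in the same way as $\rho(\psi)$, using fresh weights and $|\eta|$ in place of $m$. Let $\zeta$ be $\beta$ followed by the $\lambda$ bits of $\rho(\psi)$. The value of the input is
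\[
\textstyle K^2\ell+K\rho'(\eta)+\sum_{j=1}^\ell\zeta_j\val{a^j},
\]
where $K$ is a polynomially bounded integer that exceeds every possible $\rho'(\eta)$ and every possible value of the last sum.

Every $\eta$ as in the first item with $\ell\ge\log\sigma(N_0)+\lambda$ extends to a valid input. So an optimal input has the largest possible $\ell$ and, subject to this, the largest $\rho'(\eta)$. Given $\eta$, it has the largest possible $\zeta$. Thus $\beta$ lists the true answers, and $\rho(\psi)$ is largest among the strings $\psi$ that certify them. If $x\notin L$, then $\varphi$ is free and there are at least two optimal inputs. If $x\in L$, then $\varphi=0$, and by the isolation lemma each of $\eta$ and $\psi$ is unique except with probability $1/(2p(n))$. It remains to apply Lemma~\ref{lem:program}.

For \cw{}, we set all the weights to $0$ and require $\varphi$ to be $1$ exactly if the transcript is accepting. Each optimal input still lists the true answers. So the candidate for $\varphi$ is in a winning committee exactly if $x\in L$.
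\end{proof}

This confirms the conjecture from~\cite{JF}, under the standard assumption.

\begin{corollary}
If $f$-\uc{} is in $\conp$ for some $1$-concave Thiele rule $f$ other than AV, then the polynomial hierarchy collapses.
\end{corollary}
\begin{proof}
The existence of a tie would be an $\np$ property. Applying Theorem~\ref{thm:main}(b) to SAT, with error $1/3$, we would get $\conp\subseteq\mathrm{AM}$. This collapses the hierarchy~\cite{BHZ}.
\end{proof}

For poor rules we can also identify the deterministic complexity of the problem. In particular, it is $\ttwo$-complete under deterministic reductions if and only if the unique optimal clique problem is.

\begin{proposition}
If $f$ is poor, then $f$-\uc{} is polynomial-time many-one equivalent to deciding if a graph has a unique maximum independent set.
\end{proposition}
\begin{proof}
Given a graph, we apply Lemma~\ref{lem:program} to the program whose valid inputs are the independent sets, valued by their size. Conversely, given an election, we list its polynomially many potential scores by dynamic programming, adding one voter's contribution at a time. Consider the program with $N=1$ whose valid inputs are the size-$k$ committees, valued by the position of their score on the sorted list. Take its graph $G$ from the proof of Lemma~\ref{lem:program}. Give weight $2B+2$ to each vertex of a gate $o_{1,j}$ in which this gate is $1$, and weight $2B+1$ to every other vertex. The heaviest independent sets have $g$ vertices and correspond bijectively to the winning committees. Finally, replace each vertex by as many pairwise nonadjacent copies as its weight.
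\end{proof}

\subsection{Rich Rules}

Part~(b) used randomness to single out one superincreasing sequence. To avoid this, we need two things. The first is a short list of tuples of combinations of the weights, one of which is $2$-independent. The second is a program that selects such a tuple without creating ties of its own.

We write $\chi(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to the nearest integer. We start with a small-bias set, built by the derandomized squaring of Rozenman and Vadhan~\cite{RV}.

\begin{lemma}\label{lem:bias}
There is an integer constant $c_0$ such that, for each $N\ge2$, we can compute in time polynomial in $N$ a list $\calL$ of $2^\ell\le N^{c_0}$ vectors from $\Z^N$, with polynomially bounded entries, such that $|\E_{z\in\calL}\,\chi(z\cdot\xi)|\le1/N$ for every $\xi\in\mathbb{R}^N$ that has a coordinate with $\|\xi_j\|\ge1/6$.
\end{lemma}
\begin{proof}
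Fix such a $\xi$, and call the absolute value of the expectation the \emph{bias} of the list. We start with the $N$ unit vectors and at least one zero vector, so that the length $M\le4(N+1)$ is a power of $4$. Since $|1+\chi(\xi_j)|\le\sqrt3$, the bias is at most $1-1/(4M)$.

In one step, we place an expander with eigenvalue bound $\lambda$ on the current list, and we pass to the list of sums $z+z'$ over its directed edges. Splitting the function $z\mapsto\chi(z\cdot\xi)$ into its mean and the orthogonal part shows that a bound $\mu$ on the bias becomes $\mu^2+\lambda(1-\mu^2)$.

First we use $\lambda=1/4$. While $\mu\ge2/5$, each step multiplies $1-\mu$ by $\frac34(1+\mu)\ge\frac{21}{20}$. So $O(\log N)$ steps, each of constant degree, give the bound $\mu=2/5$. Then we use $\lambda=\mu^2$ and replace $\mu$ by $2\mu^2$, until $\mu\le1/N$. Each of these steps squares $2\mu$, so there are $O(\log\log N)$ of them and the product of their degrees is polynomial in $N$. The bound on the entries doubles in each step, and the construction does not depend on $\xi$.
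\end{proof}

If the weights have many subset sums, then no small set of numbers can generate many of the values $\val z$ with $z\in\calL$.

\begin{lemma}\label{lem:span}
Suppose that some $r$ of $\delta_1,\ldots,\delta_N$ form a $1$-independent tuple. Let $A$ be a set of at most $m$ reals, and let $t$ be a positive integer. Call $z\in\calL$ \emph{covered} if $\val z$ is an integer combination of the members of $A$ whose coefficients have total absolute value at most $4t$. The fraction of covered members of $\calL$ is at most $2/N+2(2/3)^r(24t)^m$.
\end{lemma}
\begin{proof}
Let $Q$ be a common denominator of $\delta_1,\ldots,\delta_N$, and let $I$ index the $1$-independent tuple. The set $T_0=\{\theta\in\mathbb{R}\mid\|\theta\delta_j\|<1/6\text{ for all }j\in[N]\}$ has period $Q$. Consider the function
\[
\prod_{j\in I}\cos^2(\pi\theta\delta_j)=\prod_{j\in I}\Bigl(\tfrac12+\tfrac14\chi(\theta\delta_j)+\tfrac14\chi(-\theta\delta_j)\Bigr).
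\]
By $1$-independence, its mean over $[0,Q)$ is $2^{-r}$. On $T_0$ it is at least $(3/4)^r$. So $T_0$ has density at most $(2/3)^r$.

By the pigeonhole principle, there is a set $T\subseteq[0,Q)$ of density at least $(24t)^{-m}$ such that, for each $\alpha\in A$, the values $\theta\alpha\bmod1$ with $\theta\in T$ lie in one interval of length $1/(24t)$. Let $\theta$ and $\theta'$ be independent and uniform in $T$, and let
\[
\Phi(z)=\E\,\chi\bigl((\theta-\theta')\val z\bigr)=\bigl|\E\,\chi(\theta\val z)\bigr|^2\ge0.
\]
If $z$ is covered, then $\|(\theta-\theta')\val z\|\le1/6$ always holds, so $\Phi(z)\ge\cos(\pi/3)=1/2$. On the other hand, Lemma~\ref{lem:bias} with $\xi_j=(\theta-\theta')\delta_j$ gives
\[
\E_{z\in\calL}\,\Phi(z)\le1/N+\Pr[\theta-\theta'\in T_0]\le1/N+(2/3)^r(24t)^m.
\]
The claim follows by Markov's inequality.
\end{proof}

Next we draw $t$ members of $\calL$ using only $O(\log t)$ random bits, by means of a Nisan--Wigderson design~\cite{NW}. A linear dependence plays the role that a next-bit predictor has in the analysis of Trevisan's extractor~\cite{Tre}.

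\begin{lemma}\label{lem:list}
Let $f$ be rich. There are a constant $t_0$ and an algorithm that, given $t\ge t_0$, runs in time polynomial in $t$ and outputs a list of tuples $(z_1,\ldots,z_t)$ of integer vectors with polynomially bounded entries. For at least one of them, $(\val{z_1},\ldots,\val{z_t})$ is $2$-independent.
\end{lemma}
\begin{proof}
Let $\varepsilon$ be as in Definition~\ref{def:class}, fix an integer $\nu\ge\max(2,4/\varepsilon)$, and let $N=t^\nu$. Take a maximal $1$-independent subtuple of $\delta_1,\ldots,\delta_N$, and let $r$ be its length. By maximality, every $\delta_j$ is a combination of its members with coefficients in $\{-1,0,1\}$. Hence $2^{t^4}\le\sigma(N)\le(2N^2+1)^r$, and $r\ge t^3$ for large $t$. So for $m=t^2$ and large $t$, the bound in Lemma~\ref{lem:span} is below $1/t$.

Let $\calL$ be the list from Lemma~\ref{lem:bias}, indexed by $\{0,1\}^\ell$. Let $h=\lceil\log t\rceil$ and $q=2^{c_0\nu+2}$. Then $q$ is a constant, $\ell\le c_0\nu h$, and $t2^\ell<q^h$. At most $2^\ell q^{\ell-h}$ words in $[q]^\ell$ agree with a given word in $h$ or more positions. So we can greedily find words $\omega_1,\ldots,\omega_t\in[q]^\ell$, any two of which agree in fewer than $h$ positions. For each \emph{seed} $s\colon[\ell]\times[q]\to\{0,1\}$ we output the tuple in which $z_i$ is the member of $\calL$ with index $(s(p,\omega_i(p)))_{p\in[\ell]}$. There are $2^{q\ell}$ seeds, which is polynomial in $t$.

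Take a random seed, fix $i\in[t]$, and condition on all the bits that $z_i$ does not read. Then $z_i$ is uniform in $\calL$, while each $z_j$ with $j<i$ takes at most $2^{h-1}\le t$ values. Let $A$ consist of the numbers $\val{z_j}/2$ for all these values, so $|A|\le t^2$. Suppose that $\sum_jc_j\val{z_j}=0$ for some $c\in\{-2,\ldots,2\}^t$ whose last nonzero entry is $c_i$. Then
\[
\textstyle\val{z_i}=\sum_{j<i}(-2c_j/c_i)\cdot\val{z_j}/2,
\]
and each coefficient $-2c_j/c_i$ is an integer of absolute value at most $4$. So $z_i$ is covered, which has probability below $1/t$. A union bound over $i$ shows that some seed gives a $2$-independent tuple.
\end{proof}

We can now embed an arbitrary optimization problem in an election. The difficulty is that the program must reject the dependent tuples by exhibiting their dependencies, and these need not be unique. We let each tuple break the ties among its own dependencies.

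\begin{theorem}\label{thm:universal}
Let $f$ be rich. Given a circuit $F$ with binary output, we can compute in polynomial time an election and a committee size such that the winning committees correspond bijectively to the maximizers of $F$.
\end{theorem}
\begin{proof}
Let $F_1(x),\ldots,F_s(x)$ be the bits of $F(x)$, from the most significant one. We apply Lemma~\ref{lem:list} with $t=\max(2s,t_0)$, and we let $u^1,u^2,\ldots\in\mathbb{Q}^t$ be the resulting tuples of values.

A \emph{relation} for a tuple $u$ is a nonzero vector $c\in\{-2,\ldots,2\}^t$ with $c\cdot u=0$ whose last nonzero entry, $c_i$, is positive. We let $\rank(c)=2(t-i)+c_i$ and $\rank(0)=0$. We write $c=c^+-c^-$ for the split of $c$ into its positive and negative parts. We claim that:
\begin{quote}
$(*)$ Distinct relations $c$ and $\bar c$ of the highest rank for $u$ satisfy $c^+\cdot u\ne\bar c^+\cdot u$.
\end{quote}
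Indeed, $c$ and $\bar c$ have the same $i$ and the same $i$-th entry. The tuple $(u_1,\ldots,u_{i-1})$ is $2$-independent, as otherwise there would be a relation of higher rank. If $c^+\cdot u=\bar c^+\cdot u$, then also $c^-\cdot u=\bar c^-\cdot u$. The vectors $c^+-\bar c^+$ and $c^--\bar c^-$ have entries in $\{-2,\ldots,2\}$ and vanish from position $i$ on. So both are zero, and $c=\bar c$.

We form a program whose valid inputs consist of three parts:
\begin{enumerate}
\item For each tuple $u^g$, a vector $c^g$ that is either zero or a relation for $u^g$. At least one of these vectors must be zero, and $u$ denotes the first tuple with $c^g=0$.
\item A set $D=\{d_1>d_2>\cdots\}$ of at least $2s$ integers and, for each $d\in D$, a vector $b^d\in\{-1,0,1\}^t$ such that $b^d\cdot u$ is positive and has scale $d$.
\item An input $x$ for $F$.
\end{enumerate}
The scales lie in an interval of polynomial length, so valid inputs have polynomial size. The value of an input is $K^2\sum_g\rank(c^g)+K|D|+T$, where
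\[
T=\sum_g(c^g)^+\cdot u^g+\sum_{d\in D}b^d\cdot u+\sum_{j=1}^sF_j(x)\,b^{d_{2j}}\cdot u,
\]
and $K$ is a polynomially bounded integer that exceeds $|D|$ and $2|T|$ for all valid inputs. This value has the form $\val a$ for an efficiently computable vector $a$ with polynomially bounded entries. By the choice of $K$, optimal inputs maximize the total rank first, then $|D|$, and then $T$.

Suppose that each $c^g$ has the highest possible rank. Then $c^g=0$ exactly if $u^g$ is $2$-independent, so $u$ is the first $2$-independent tuple, which exists by Lemma~\ref{lem:list}. Let $D^*$ be the set of scales of all positive numbers $b\cdot u$ with $b\in\{-1,0,1\}^t$. Applying Lemma~\ref{lem:code} to the $2^t$ distinct subset sums of $u$, we get $|D^*|\ge t\ge2s$. So this choice of the vectors $c^g$ extends to a valid input. Consequently, the optimal inputs are exactly those that have all ranks highest, have $D=D^*$, and maximize $T$ subject to these conditions.

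For such inputs $u$ and $D$ are fixed, and the vectors $c^g$, the vectors $b^d$, and $x$ can all be chosen independently of one another. By $(*)$, each $c^g$ has a unique best choice. Whatever the vectors $b^d$ are, the sequence $b^{d_2}\cdot u,b^{d_4}\cdot u,\ldots,b^{d_{2s}}\cdot u$ is superincreasing, because its consecutive scales differ by at least two. Hence $T$ is strictly increasing in $F(x)$, and $x$ must maximize $F$. This fixes the bits $F_j(x)$, so each $b^d$ contributes to $T$ a fixed multiple, $1$ or $2$, of $b^d\cdot u$. Since $u$ is $2$-independent, distinct vectors $b\in\{-1,0,1\}^t$ give distinct numbers $b\cdot u$. So each $b^d$ also has a unique best choice.

Thus the optimal inputs agree on the first two parts, and their third parts are exactly the maximizers of $F$. Lemma~\ref{lem:program} gives the election.
\end{proof}

Deciding if $F$ has a unique maximizer is $\dtwo$-hard, so Theorem~\ref{thm:universal} and part~(a) prove Theorem~\ref{thm:main}(c).

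\section{Counting Winning Committees}

In \wc{} we get an election and a committee size, and we ask how many committees win. For Thiele rules other than AV, this problem is $\#\mathrm{P}$-hard~\cite{JF}. For rich rules, Theorem~\ref{thm:universal} identifies it with the generic problem of counting optimal solutions, in the sense studied by Hermann and Pichler~\cite{HP}.

\begin{corollary}
If $f$ is rich, then $f$-\wc{} is equivalent, under parsimonious reductions, to counting the maximizers of a circuit with binary output.
\end{corollary}
\begin{proof}
One direction is Theorem~\ref{thm:universal}. For the other, let $Q$ be a common denominator of $\delta_1,\ldots,\delta_k$. Take the circuit that maps each size-$k$ committee to $1$ plus $Q$ times its score, and every other set of candidates to $0$.
\end{proof}

We close with Phase~1 of MEqS~\cite{PS}. Each voter starts with budget $k/|V|$, and each candidate costs $1$. In each round, the rule buys an unselected candidate whose supporters can cover the cost with the lowest cap on individual payments; each supporter pays the cap or, if this is less, his or her remaining budget. The rule stops when no candidate is affordable. It outputs every committee that arises for some way of breaking ties. Counting these committees is $\#\mathrm{P}$-hard~\cite{JF}, and we settle the parameterized case. As in~\cite{JF}, we use Turing reductions.

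\begin{theorem}
For Phase~1 of MEqS, \wc{} is $\#\mathrm{W[1]}$-hard when parameterized by the committee size.
\end{theorem}
\begin{proof}
We reduce from counting the $h$-cliques of a graph, which is $\#\mathrm{W[1]}$-hard for parameter $h$~\cite{FG}. Let the graph have $n\ge2$ vertices, assume that $h\ge2$, and set $k=h+\binom h2$ and $s=hn$. There is a voter $(i,j,v)$ for all distinct $i,j\in[h]$ and each vertex $v$. The candidates form $k$ groups:
\begin{enumerate}
\item For each $i\in[h]$, a group has one candidate for each vertex $v$, approved by all the voters $(i,j,v')$ with $v'\ne v$. Further $n+h-1$ new voters approve exactly this group.
\item For all $i<j$, a group has one candidate for each ordered pair $(u,v)$ of adjacent vertices, approved by $(i,j,u)$ and $(j,i,v)$. Further $s-2$ new voters approve exactly this group.
\end{enumerate}
Each candidate has exactly $s$ supporters, and there are $ks$ voters, each with budget $1/s$. So a candidate is affordable exactly if none of his or her supporters has paid yet. All affordable candidates tie, and a purchase exhausts the supporters' budgets. The rule therefore outputs precisely the inclusion-maximal sets of candidates with pairwise disjoint supporters. Let $M_j$ be the number of such sets of size $j$.

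A set of size $k$ has one candidate from each group. Its supporters are disjoint exactly if, for all $i<j$, the pair chosen for $i$ and $j$ consists of the vertices chosen for $i$ and for $j$. Hence $M_k$ is $h!$ times the number of $h$-cliques. If we replace each candidate with $x$ copies, then the rule outputs $\sum_{j\le k}M_jx^j$ committees. We query this number for $x=k,\ldots,2k$ and recover $M_k$ by interpolation.
\end{proof}

\section{Summary}

The difficulty of detecting ties under a $1$-concave Thiele rule other than AV is governed by the number of scores that the rule can produce. For PAV and all the other rich rules the problem is $\dtwo$-complete, so it is strictly harder than for CCAV unless $\ttwo=\dtwo$. For the remaining rules our matching lower bound is randomized, and it is open whether it can be made deterministic. For poor rules this is exactly the question about unique optimal cliques. Rules with superpolynomially but subexponentially many scores may be a more accessible next case.

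\end{document}
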